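\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{assumption}[proposition]{Assumption}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand\unnumberedfootnote[1]{\begingroup
  \renewcommand{\thefootnote}{}\footnotetext{#1}\endgroup}

\begin{document}

\title{A short proof of the mean-field limits for non-linear Hawkes
processes with excitation and inhibition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\unnumberedfootnote{\emph{AMS subject classification.} {\tt 60G55} (Primary),
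{\tt 60F17, 60H20} (Secondary).}
\unnumberedfootnote{\emph{Keywords and phrases.} Hawkes process; stochastic
Volterra equation; Euler scheme; conditional propagation of chaos.}

\begin{abstract}
\noindent
Consider $N$ interacting Hawkes processes, each of which either excites or
inhibits the whole network. Pfaffelhuber, Rotter and Stiefel showed that if
both types are equally likely and interactions have size $N^{-1/2}$, the input
to the network converges to the solution of a stochastic convolution equation,
and the components become conditionally independent. We give a short proof of
this theorem under the original assumptions. It consists of one Gronwall
estimate and the martingale central limit theorem, and it includes existence
and uniqueness for the limit equation. No tightness argument, martingale
problem or coupling with Brownian motion is needed. We also derive their
theorem for unbalanced networks.
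\end{abstract}

\section{Introduction}
Hawkes processes \cite{Hawkes} are point processes whose rate depends on their
own past. In the non-linear version \cite{BM}, the rate is $h(I_t)$, where
$h\geq0$ and the input $I_t$ adds up the effects of earlier points. These
effects may have either sign. A network of such processes can therefore
describe inhibitory neurons as well as excitatory ones.

For $N$ neurons with interactions of size $1/N$, the input has a deterministic
limit \cite{DFH,Che1} and Gaussian fluctuations \cite{Che2,HS}. For centered
interactions of size $N^{-1/2}$, it stays random in the limit. This was shown in
\cite{ELL} for an exponential kernel and weights which are redrawn at every
spike. Pfaffelhuber, Rotter and Stiefel \cite{PRS} treated general kernels,
with a fixed sign attached to each neuron. Their main result, Theorem~\ref{T2}
below, concerns the critical case in which both signs are equally likely.
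Later work gives convergence rates in Markovian models \cite{Erny22,BBE}, by
generator methods which do not cover general kernels. On Erd\H os--R\'enyi
graphs, \cite{Stiefel} proves limit theorems in the non-critical case.

\medskip

In the present paper, we give a simpler proof of Theorem~\ref{T2}. It rests on
three observations.
\begin{enumerate}
\item Dividing the compensated spikes by the square root of their rate gives a
martingale $B^N$ with deterministic predictable quadratic variation. So $B^N$
converges to Brownian motion, whatever the input $I^N$ does. Up to a small
error, $I^N$ already solves the limit equation, with $B^N$ as the noise.
\item An approximate solution of this equation is close to the Euler scheme,
uniformly in the noise. The Euler scheme is a continuous function of the noise,
so convergence passes from $B^N$ to $I^N$.
\item The argument is not affected if we freeze the Poisson measures which drive
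$n$ given neurons. Their spike trains are then a fixed function of $I^N$, which
is continuous at almost every limit path. This gives conditional independence.
\end{enumerate}
The non-critical case, Theorem~\ref{T1}, follows quickly in the same notation.
Both theorems are due to \cite{PRS}, and our contribution is the proof.
Remarks~\ref{rem:T1} and~\ref{rem:T2} say which ideas come from earlier work.

\section{Model and main results}
We work with the model of \cite{PRS}.

\begin{assumption}[Mean-field setting]\label{ass}\mbox{}
\begin{enumerate}
\item The transfer function $h:\R\to[0,\infty)$ is bounded, and both $h$ and
$\sqrt h$ are Lipschitz.
\item The kernel $\varphi:[0,\infty)\to\R$ is continuously differentiable, and
both $\varphi$ and $\varphi'$ are bounded.
\item The signs $U_1,U_2,\dots$ are independent, and each is $+1$ with
probability $p$ and $-1$ otherwise.
\end{enumerate}
\end{assumption}

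\begin{definition}[Mean-field Hawkes process]\label{def}
Let $\theta_N>0$. Given the signs, $Z^N=(Z^{N,1},\dots,Z^{N,N})$ is a family of
counting processes, started at $0$ and without common jumps, each of which has
intensity $\lambda^N_t:=h(I^N_{t-})$, where
\begin{equation}\label{eq:IN}
I^N_t:=\theta_N\sum_{j=1}^N U_j\int_{(0,t]}\varphi(t-s)\,dZ^{N,j}_s .
\end{equation}
\end{definition}

\noindent
Thus $I^N$ is the right-continuous version of the process with the same name in
\cite{PRS}. The signs enter the limits through
\begin{equation}\label{eq:W}
W_N:=\frac1{\sqrt N}\sum_{j=1}^N\big(U_j-(2p-1)\big)\ \Rightarrow\
W\sim N(0,4p(1-p)).
\end{equation}
For processes, $\Rightarrow$ is weak convergence in the space
$\cD_{\R^d}([0,\infty))$ of c\`adl\`ag paths with the Skorohod topology. We
write $\cD$ for this space if $d=1$.

\section{Results on the mean-field model}
We begin with unbalanced networks, for which the limiting input is
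deterministic. The proof is in Section~\ref{ss:T1}.

\begin{theorem}[Non-critical case, \cite{PRS}]\label{T1}
Suppose that Assumption~\ref{ass} holds, $p\neq\frac12$ and $\theta_N=1/N$.
\begin{enumerate}
\item The equation
\begin{equation}\label{eq:IE}
I_t=(2p-1)\int_0^t\varphi(t-s)h(I_s)\,ds
\end{equation}
has exactly one solution, and $\E[\sup_{t\leq T}(I^N_t-I_t)^2]\to0$ for all $T$.
\item For every $n$, the vector $(Z^{N,1},\dots,Z^{N,n})$ converges weakly to
$n$ independent Poisson processes with intensity $h(I_t)$. On a suitable
probability space, it converges almost surely.
\item If $h$ has a bounded Lipschitz derivative, then
$\sqrt N(I^N-I)\Rightarrow K$. Here $K$ is the unique strong solution of
\begin{equation}\label{eq:K}
\begin{aligned}
K_t&=\int_0^t\varphi(t-s)\,dG_s,\\
dG_t&=\big(Wh(I_t)+(2p-1)h'(I_t)K_t\big)dt+\sqrt{h(I_t)}\,dB_t,
\end{aligned}
\end{equation}
for a Brownian motion $B$ independent of $W$.
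\end{enumerate}
\end{theorem}

\begin{remark}[Connections of Theorem~\ref{T1} to previous work]\label{rem:T1}
Our argument for this theorem follows known lines. The coupling in 2.\ is that
of \cite{DFH,Che1}. For 3., we view the fluctuations as the image of a
martingale under the solution map of a linear Volterra equation, as in
\cite{HS}; see also \cite{Stiefel}.
\end{remark}

\noindent
The main result is the limit for balanced networks, which is proved in
Section~\ref{ss:T2}.

\begin{theorem}[Critical case, \cite{PRS}]\label{T2}
Suppose that Assumption~\ref{ass} holds, $p=\frac12$ and $\theta_N=1/\sqrt N$.
Let $B$ be a Brownian motion.
\begin{enumerate}
\item For any $w,I_0\in\R$, there is a unique strong solution of
\begin{equation}\label{eq:SDE}
I_t=I_0+w\int_0^t\varphi(t-s)h(I_s)\,ds
+\int_0^t\varphi(t-s)\sqrt{h(I_s)}\,dB_s .
\end{equation}
\item Let $I$ solve \eqref{eq:SDE} with $I_0=0$ and $w=W$, where $W\sim N(0,1)$
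is independent of $B$. Then, for every $n$,
\[
(I^N,Z^{N,1},\dots,Z^{N,n})\Rightarrow(I,\bar Z^1,\dots,\bar Z^n),
\]
where, given $I$, the $\bar Z^i$ are independent Poisson processes with
intensity $h(I_t)$.
\end{enumerate}
\end{theorem}

\begin{remark}[Connections of Theorem~\ref{T2} to previous work]\label{rem:T2}
\mbox{}\\
\textbf{The proof in \cite{PRS}.} There, $Z^N$ is written as a time change of
Poisson processes, which are coupled with Brownian motions. The time-changed
Brownian motion is represented as a stochastic integral, and two Gronwall
comparisons lead from $I^N$, through an auxiliary equation, to $I$.
Well-posedness is quoted from \cite{BergerMizel}. The spike trains require a
further tightness argument and a martingale problem on path space. Below,
Lemma~\ref{l:euler} replaces both comparisons and the well-posedness theorem.
The coupling, the representation theorem, tightness and the martingale problem
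are not needed. Nor do we use the general limit theorems for semimartingales
\cite[Chapter~IX]{JS}, stochastic integrals \cite{KP} or Volterra equations
\cite{ACLP}.

\noindent
\textbf{Ideas taken from elsewhere.} Recovering the noise by dividing a
martingale by its volatility is classical. Jaisson and Rosenbaum \cite{JR} use
this for nearly unstable linear Hawkes processes, and then appeal to \cite{KP}.
Constructing solutions from Euler schemes goes back to Maruyama
\cite{Maruyama}, and approximation by step integrands is also the idea behind
\cite{KP}. The almost sure continuity of thinning is the basis of Erny's
criterion \cite{Erny20}; we need only its simplest case. Conditioning on the
signs is done in \cite{PRS,Erny22}. We add two devices to these ingredients.
Raising the thinning level in \eqref{eq:BN} deals with small values and zeros
of $h$. Freezing $n$ Poisson measures gives their independence of the limiting
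input, which is a hypothesis in \cite{Erny20}.
\end{remark}

\section{Implications for neuroscience}
The biological discussion in \cite[Section~4]{PRS} applies unchanged, and we
add one comment. In a given network, the types of the neurons are fixed. Our
proof treats this case first: Theorem~\ref{T2}.2 holds, with $w$ in place of
$W$, for any deterministic signs such that $N^{-1/2}\sum_{j\leq N}U_j\to w$.
(For Markovian models, compare \cite{Erny22}.) So the surplus of excitatory
neurons, measured in units of $\sqrt N$, is all that the limit retains of the
types. The Brownian motion comes from the timing of the spikes, and is present
even if the two populations have exactly the same size.

\section{Proofs}
Section~\ref{ss:prelim} contains the estimate on the limit equation, and
Section~\ref{ss:reform} constructs the network from Poisson measures. We then
prove Theorem~\ref{T2}, followed by Theorem~\ref{T1}.

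We put $\|x\|_t:=\sup_{s\leq t}|x_s|$. The time horizon $T$ is arbitrary, and $C$
denotes constants which depend only on $T$, $h$, $\varphi$ and a bound on
$|w|$. Filtrations satisfy the usual conditions. We use freely that Skorohod
convergence to a continuous path is locally uniform.

\subsection{Preliminaries}\label{ss:prelim}
We quote the martingale central limit theorem in the following form; see
\cite[Chapter~7, Theorem~1.4]{EK}.

\begin{proposition}[Martingale central limit theorem]\label{p:clt}
Let $X^N$ be square-integrable martingales with $X^N_0=0$, with continuous
$\langle X^N\rangle$, and with jumps bounded by constants $c_N\to0$. Suppose
that $\langle X^N\rangle_t\to\int_0^tv_s\,ds$ in probability for all $t$, where
$v\geq0$ is deterministic and continuous. Then
$X^N\Rightarrow\int_0^\cdot\sqrt{v_s}\,dB_s$ for a Brownian motion $B$.
\end{proposition}

\noindent
For $x\in\cD$, set
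\begin{equation}\label{eq:Phi}
(\Phi x)_t:=\varphi(0)x_t+\int_0^t\varphi'(t-s)x_s\,ds,
\quad\text{so that}\quad \|\Phi x\|_t\leq C\|x\|_t\quad(t\leq T).
\end{equation}
If $x$ is a semimartingale with $x_0=0$, integration by parts gives
$(\Phi x)_t=\int_0^t\varphi(t-s)\,dx_s$.

Call $X$ a \emph{noise} if it is a c\`adl\`ag square-integrable martingale with
$X_0=0$ and $d\langle X\rangle_t\leq dt$. Let $w$ be a constant or, more
generally, a bounded random variable known at time $0$. For adapted c\`adl\`ag
$V$, define
\[
\Gamma_XV:=\Phi\Big(w\int_0^\cdot h(V_s)\,ds
+\int_0^\cdot\sqrt{h(V_{s-})}\,dX_s\Big).
\]
With $I_0=0$, equation \eqref{eq:SDE} reads $I=\Gamma_BI$.

For $m\in\mathbb N$, write $y^{(m)}_t:=y_{\lfloor mt\rfloor/m}$. The \emph{Euler
scheme} $F_m(x)$ is the solution $y$ of $y=\Gamma_xy^{(m)}$. This makes sense for
every path $x\in\cD$, since the $dx$-integral is the finite sum
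\[
\sum_{k\geq0}\sqrt{h(y_{k/m})}\,\big(x_{t\wedge(k+1)/m}-x_{t\wedge k/m}\big).
\]
We have $y_0=0$, and on $[0,(k+1)/m]$ the right hand side of
$y=\Gamma_xy^{(m)}$ involves $y$ only through $y_0,\dots,y_{k/m}$. By induction on
$k$, the path $F_m(x)$ is well defined, non-anticipating, measurable in $(w,x)$,
and continuous if $x$ is. Likewise, $F_m$ is continuous for locally uniform
convergence.

\begin{lemma}[Approximate solutions are close to the Euler scheme]\label{l:euler}
For every noise $X$, every adapted c\`adl\`ag $V$ and every $m$,
\begin{equation}\label{eq:key}
\E\|V-F_m(X)\|_T^2\leq C\Big(\frac1m+\E\|V-\Gamma_XV\|_T^2\Big).
\end{equation}
Moreover, $\Gamma_X$ has exactly one fixed point $I$, and
$\E\|I-F_m(X)\|_T^2\leq C/m$.
\end{lemma}

\begin{proof}
Write $\Gamma=\Gamma_X$. By \eqref{eq:Phi}, the inequalities of Cauchy--Schwarz and
Doob, and It\^o's isometry, we have $\E\|\Gamma V\|_T^2\leq C$ and, since $h$ and
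$\sqrt h$ are Lipschitz,
\begin{equation}\label{eq:lip}
\E\|\Gamma V-\Gamma V'\|_t^2\leq C\int_0^t\E(V_s-V'_s)^2\,ds,\qquad t\leq T.
\end{equation}
Let $Y=F_m(X)=\Gamma Y^{(m)}$. For $r\leq t\leq T$, the isometry and the
boundedness of $h,\varphi,\varphi'$ give
\[
\E(Y_t-Y_r)^2\leq
C\int_0^t\big(\varphi(t-s)-\varphi(r-s)1_{s\leq r}\big)^2ds\leq C(t-r).
\]
Hence \eqref{eq:lip}, applied to $Y^{(m)}$ and $Y$, shows that
\begin{equation}\label{eq:defect}
\E\|Y-\Gamma Y\|_T^2\leq C/m .
\end{equation}
Since $V-Y=(V-\Gamma V)+(\Gamma Y-Y)+(\Gamma V-\Gamma Y)$, we obtain
\[
\E\|V-Y\|_t^2\leq3\,\E\|V-\Gamma V\|_T^2+\frac Cm+C\int_0^t\E\|V-Y\|_s^2\,ds .
\]
If the right hand side of \eqref{eq:key} is finite, so are all terms here, and
Gronwall's inequality gives \eqref{eq:key}.

Taking $V=F_k(X)$ in \eqref{eq:key} and using \eqref{eq:defect}, we see that
$(F_m(X))_m$ is Cauchy for $(\E\|\cdot\|_T^2)^{1/2}$, for every $T$. Its limit is
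a fixed point by \eqref{eq:lip} and \eqref{eq:defect}. Any fixed point $I$
satisfies $\E\|I-F_m(X)\|_T^2\leq C/m$ by \eqref{eq:key}, and so equals this
limit.
\end{proof}

\subsection{Reformulation of Hawkes processes}\label{ss:reform}
Let $H:=1+\sup h$. Let $\pi_1,\pi_2,\dots$ be independent Poisson measures on
$(0,\infty)\times(0,H]$ with Lebesgue intensity, independent of the signs. For
$x\in\cD$, define the thinning
\[
\Theta_j(x)_t:=\pi_j\big(\{(s,z):s\leq t,\ z\leq h(x_{s-})\}\big).
\]
The system
\begin{equation}\label{eq:system}
Z^{N,j}=\Theta_j(I^N)\quad(j\leq N),\qquad
I^N=\Phi\Big(\theta_N\sum_{j=1}^NU_jZ^{N,j}\Big)
\end{equation}
has a unique solution, found by inspecting the atoms in chronological order.
This is the standard construction of the process in Definition~\ref{def}: the
solution is such a process, and every such process has the same law
\cite{BM}, \cite[Proposition~3]{DFH}. We need two facts about it.

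First, let $x$ be continuous. The graph of $h\circ x$ is a Lebesgue null set,
so almost surely it contains no atom of $\pi_j$. There are only finitely many
atoms up to time $T$. Therefore, whenever no atom lies on the graph,
\begin{equation}\label{eq:thin}
\Theta_j(y)=\Theta_j(x)\text{ on }[0,T]\quad
\text{for all $y\in\cD$ with $\|y-x\|_T$ small enough.}
\end{equation}

Second, let $0\leq n<N$, and condition on the signs and on $\pi_1,\dots,\pi_n$.
The remaining measures are still independent Poisson measures, and $I^N$ is
adapted to the filtration they generate. For bounded predictable $f$,
\[
\cM^N(f)_t:=\frac1{\sqrt N}\sum_{j=n+1}^NU_j\int_0^t\!\!\int_0^H
f(s,z)\,\big(\pi_j(ds,dz)-ds\,dz\big)
\]
is then a square-integrable martingale with
\begin{equation}\label{eq:bracket}
\langle\cM^N(f)\rangle_t=\Big(1-\frac nN\Big)\int_0^t\!\!\int_0^Hf(s,z)^2\,dz\,ds,
\qquad|\Delta\cM^N(f)|\leq\frac{\sup|f|}{\sqrt N}.
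\end{equation}

\subsection{Proof of Theorem~\ref{T2}}\label{ss:T2}
\textbf{Proof of 1.} We may take $I_0=0$, because $h(I_0+\cdot)$ satisfies the
same assumptions as $h$. Lemma~\ref{l:euler} with $X=B$ gives a unique solution
$I(w)$. It is the almost sure, locally uniform limit of $F_{2^k}(B)$, so it is
continuous and adapted to the filtration of $B$.

The same holds with $W$ in place of $w$: apply the lemma to $W1_{|W|\leq a}$ and
the noise $B1_{|W|\leq a}$, for $a=1,2,\dots$ Since this solution is again the
limit of the Euler schemes, its law given $W=w$ is that of $I(w)$.

\medskip\noindent
\textbf{Proof of 2.} For now, let the signs be deterministic, possibly depending
on $N$, with $W_N\to w\in\R$. In Steps~1 and~2, we also fix a realization of
$\pi_1,\dots,\pi_n$.

\medskip\noindent
\textbf{Step 1:} \emph{$I^N$ is an approximate solution.}\\
Put $\eps:=N^{-1/2}$ and $\mu^N_s:=\lambda^N_s\vee\eps\leq H$, and define
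\begin{equation}\label{eq:BN}
B^N:=\cM^N\Big(\frac{1_{z\leq\mu^N_s}}{\sqrt{\mu^N_s}}\Big).
\end{equation}
By \eqref{eq:bracket}, $\langle B^N\rangle_t=(1-n/N)t$ and
$|\Delta B^N|\leq N^{-1/4}$. So $B^N$ is a noise, and $B^N\Rightarrow B$ by
Proposition~\ref{p:clt}. Compensating the spikes in \eqref{eq:system}, we find
$I^N-\Gamma_{B^N}I^N=\Phi R^N$ with
\begin{align*}
R^N&=(W_N-w)\int_0^\cdot\lambda^N_s\,ds
+\frac1{\sqrt N}\sum_{j=1}^nU_j\Big(Z^{N,j}-\int_0^\cdot\lambda^N_s\,ds\Big)
+\cM^N(g),\\
g(s,z)&=1_{z\leq\lambda^N_s}-\sqrt{\lambda^N_s/\mu^N_s}\;1_{z\leq\mu^N_s}.
\end{align*}
On $[0,T]$, the first two terms of $R^N$ are bounded by deterministic null
sequences, since $\lambda^N\leq H$ and $Z^{N,j}_T$ is at most the fixed number of
atoms of $\pi_j$ up to time $T$. The function $g$ vanishes if
$\lambda^N_s\geq\eps$, and $|g|\leq1_{z\leq\eps}$ otherwise. So
$\E\|\cM^N(g)\|_T^2\leq4T\eps$ by Doob's inequality and \eqref{eq:bracket}.
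Altogether,
\begin{equation}\label{eq:approx}
\E\|I^N-\Gamma_{B^N}I^N\|_T^2\xrightarrow{N\to\infty}0 .
\end{equation}

\noindent
\textbf{Step 2:} \emph{Convergence of $I^N$.}\\
By \eqref{eq:approx} and Lemma~\ref{l:euler}, for all $T$,
\[
\limsup_{N\to\infty}\E\|I^N-F_m(B^N)\|_T^2\leq\frac Cm,
\qquad\E\|F_m(B)-I(w)\|_T^2\leq\frac Cm .
\]
For fixed $m$, the continuous mapping theorem gives $F_m(B^N)\Rightarrow F_m(B)$.
Now use the triangle inequality for the Prohorov distance between laws on $\cD$,
and let first $N$ and then $m$ tend to infinity. This yields
$I^N\Rightarrow I(w)$. The limit law is the same for every realization of
$\pi_1,\dots,\pi_n$.

\medskip\noindent
\textbf{Step 3:} \emph{Joint convergence.}\\
Take $B$ independent of the $\pi_j$, and let
$\Psi(x):=(x,\Theta_1(x),\dots,\Theta_n(x))$. By \eqref{eq:thin} and Fubini's
theorem, for almost every realization of $\pi_1,\dots,\pi_n$, the map
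$\Psi:\cD\to\cD_{\R^{n+1}}([0,\infty))$ is continuous at almost every path of
$I(w)$. For these realizations, Step~2 and the continuous mapping theorem give
\[
(I^N,Z^{N,1},\dots,Z^{N,n})=\Psi(I^N)\Rightarrow\Psi(I(w)).
\]
By bounded convergence, this remains true after averaging over
$\pi_1,\dots,\pi_n$.

It remains to average over the signs. Only their law for each single $N$
matters, so we may arrange that $W_N\to W$ almost surely. (Evaluate the quantile
functions of $W_N$ and $W$ at one uniform variable, and place the required
number of plus signs uniformly at random.) Conditioning on the signs and $W$,
and using bounded convergence again, we get $\Psi(I^N)\Rightarrow\Psi(I)$, where
$I$ is independent of $\pi_1,\dots,\pi_n$. Given $I$, the processes
$\bar Z^i:=\Theta_i(I)$ count the atoms of independent Poisson measures below the
graph of $h\circ I$. They are therefore independent Poisson processes with
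intensity $h(I_t)$.\qed

\subsection{Proof of Theorem~\ref{T1}}\label{ss:T1}
\textbf{Proof of 1.} Let $q:=2p-1$. Lemma~\ref{l:euler} with $X=0$ and $w=q$
shows that \eqref{eq:IE} has a unique solution $I$, which is continuous. Build
all $Z^N$ from the same $U_j$ and $\pi_j$. Put $K^N:=\sqrt N(I^N-I)$ and
$M^N:=\cM^N(1_{z\leq\lambda^N_s})$, with $n=0$ in the definition of $\cM^N$. By
\eqref{eq:system},
\begin{equation}\label{eq:KN}
K^N=\Phi\Big(M^N+W_N\int_0^\cdot h(I^N_s)\,ds
+q\sqrt N\int_0^\cdot\big(h(I^N_s)-h(I_s)\big)ds\Big).
\end{equation}
Gronwall's inequality, applied pathwise, gives
$\|K^N\|_T\leq C(\|M^N\|_T+|W_N|)$. We have $\E W_N^4\leq C$. Moreover,
$N[M^N]_T=\sum_jZ^{N,j}_T$ is at most a Poisson variable with mean $NHT$, so
$\E\|M^N\|_T^4\leq C$ by the Burkholder--Davis--Gundy inequality. Hence
\begin{equation}\label{eq:four}
\E\|I^N-I\|_T^4=N^{-2}\,\E\|K^N\|_T^4\leq CN^{-2}.
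\end{equation}

\noindent
\textbf{Proof of 2.} The bound \eqref{eq:four} is summable, so
$\|I^N-I\|_T\to0$ almost surely. By \eqref{eq:thin}, almost surely
$Z^{N,i}=\Theta_i(I)$ on $[0,T]$ for all large $N$. The $\Theta_i(I)$ are
independent Poisson processes with intensity $h(I_t)$.

\medskip\noindent
\textbf{Proof of 3.} The linear map $Sk:=q\,\Phi(\int_0^\cdot h'(I_s)k_s\,ds)$ on
$\cD$ satisfies $\|Sk\|_t\leq C\int_0^t\|k\|_s\,ds$. So, for $a\in\cD$, the
equation $k=\Phi a+Sk$ has the unique solution $La:=\sum_{l\geq0}S^l\Phi a$. The
map $L$ is linear and non-anticipating, with $\|La\|_T\leq C\|a\|_T$. In
particular, the unique strong solution of \eqref{eq:K} is
\[
K=L\Big(M+W\int_0^\cdot h(I_s)\,ds\Big),\qquad
M:=\int_0^\cdot\sqrt{h(I_s)}\,dB_s .
\]
Since $h'$ is Lipschitz, Taylor's formula turns \eqref{eq:KN} into
\[
K^N=L\Big(M^N+W_N\int_0^\cdot h(I_s)\,ds+\rho^N\Big),\qquad
\|\rho^N\|_T\leq\frac C{\sqrt N}\big(|W_N|\,\|K^N\|_T+\|K^N\|_T^2\big),
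\]
and $\E\|\rho^N\|_T\to0$ by \eqref{eq:four}. Given the signs, $M^N$ is a
martingale with jumps of size $N^{-1/2}$, and
$\langle M^N\rangle_t=\int_0^th(I^N_s)\,ds\to\int_0^th(I_s)\,ds$ almost surely. By
Proposition~\ref{p:clt}, the conditional law of $M^N$ converges almost surely to
the law of $M$. This law does not depend on the signs, whereas $W_N$ is a
function of them. Thus $(W_N,M^N)\Rightarrow(W,M)$ with $W$ and $M$ independent,
and the continuous mapping theorem gives $K^N\Rightarrow K$.\qed

\begin{thebibliography}{99}\small

\bibitem{ACLP} E.~Abi Jaber, C.~Cuchiero, M.~Larsson and S.~Pulido.
A weak solution theory for stochastic Volterra equations of convolution type.
\emph{Ann. Appl. Probab.} 31 (2021). arXiv:1909.01166.

\bibitem{BBE} N.~Belmabrouk, M.~Ben Alaya and X.~Erny.
Estimation for high-dimensional Hawkes processes with inhibition via CIR
approximation. arXiv:2611.33484, 2026.

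\bibitem{BergerMizel} M.~A.~Berger and V.~J.~Mizel.
Volterra equations with It\^o integrals I.
\emph{J. Integral Equations} 2 (1980), 187--245.

\bibitem{BM} P.~Br\'emaud and L.~Massouli\'e.
Stability of nonlinear Hawkes processes.
\emph{Ann. Probab.} 24 (1996), 1563--1588.

\bibitem{Che1} J.~Chevallier.
Mean-field limit of generalized Hawkes processes.
\emph{Stochastic Process. Appl.} 127 (2017), 3870--3912.

\bibitem{Che2} J.~Chevallier.
Fluctuations for mean-field interacting age-dependent Hawkes processes.
\emph{Electron. J. Probab.} 22 (2017).

\bibitem{DFH} S.~Delattre, N.~Fournier and M.~Hoffmann.
Hawkes processes on large networks.
\emph{Ann. Appl. Probab.} 26 (2016), 216--261.

\bibitem{Erny20} X.~Erny.
A convergence criterion for systems of point processes from the convergence of
their stochastic intensities. arXiv:2003.11400, 2020.

\bibitem{Erny22} X.~Erny.
Annealed limit for a diffusive disordered mean-field model with random jumps.
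arXiv:2210.13128, 2022.

\bibitem{ELL} X.~Erny, E.~L\"ocherbach and D.~Loukianova.
Mean field limits for interacting Hawkes processes in a diffusive regime.
\emph{Bernoulli} 28 (2022). arXiv:1904.06985.

\bibitem{EK} S.~N.~Ethier and T.~G.~Kurtz.
\emph{Markov Processes: Characterization and Convergence}. Wiley, 1986.

\bibitem{Hawkes} A.~G.~Hawkes.
Spectra of some self-exciting and mutually exciting point processes.
\emph{Biometrika} 58 (1971), 83--90.

\bibitem{HS} S.~Heesen and W.~Stannat.
Fluctuation limits for mean-field interacting nonlinear Hawkes processes.
\emph{Stochastic Process. Appl.} 139 (2021). arXiv:1912.10854.

\bibitem{JS} J.~Jacod and A.~N.~Shiryaev.
\emph{Limit Theorems for Stochastic Processes}. 2nd edition, Springer, 2003.

\bibitem{JR} T.~Jaisson and M.~Rosenbaum.
Limit theorems for nearly unstable Hawkes processes.
\emph{Ann. Appl. Probab.} 25 (2015), 600--631.

\bibitem{KP} T.~G.~Kurtz and P.~Protter.
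Weak limit theorems for stochastic integrals and stochastic differential
equations. \emph{Ann. Probab.} 19 (1991), 1035--1070.

\bibitem{Maruyama} G.~Maruyama.
Continuous Markov processes and stochastic equations.
\emph{Rend. Circ. Mat. Palermo} 4 (1955), 48--90.

\bibitem{PRS} P.~Pfaffelhuber, S.~Rotter and J.~Stiefel.
Mean-field limits for non-linear Hawkes processes with excitation and
inhibition. \emph{Stochastic Process. Appl.} 153 (2022). arXiv:2102.01052.

\bibitem{Stiefel} J.~Stiefel.
Mean-field limits for non-linear Hawkes processes with inhibition on a
Erd\H os--R\'enyi-graph. arXiv:2207.02655, 2022.

\end{thebibliography}
\end{document}
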